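\documentclass{amsart}
\usepackage{fullpage}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{A short proof of the connectivity bound for finite subset spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Tuffley, Mostovoy and Sadykov that $\exp_k X$ is $(k+m-2)$-connected whenever $X$ is an $m$-connected cell complex. It rests on one induction on cells, which starts from the fact that a set of at most $k$ points has no subsets with more than $k$ points.
\end{abstract}
\maketitle

\section{Introduction and the main statement}

For a space $X$ and $k\geq 1$, write $\exp_k X$ for the set of all $A\subset X$ with $1\leq |A|\leq k$. It is topologized as a quotient of $X^k$, a tuple being sent to the set of its entries. Maps and homotopies act on subsets pointwise, so they induce maps and homotopies of the spaces $\exp_k X$.

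These spaces go back to Borsuk and Ulam \cite{BU}. When $X$ is a connected cell complex their union is weakly contractible \cite{H, BD}, and the following theorem says how quickly the homotopy groups disappear as $k$ grows.

\begin{theorem}\label{main}
Let $m\geq 0$ and $k\geq 1$. For every $m$-connected cell complex $X$, the space $\exp_k X$ is $(k+m-2)$-connected.
\end{theorem}

Tuffley \cite{T2} conjectured this and settled the cases $m=0,1$. Kallel and Sjerve \cite{KS} treated $k=3$, and Mostovoy and Sadykov \cite{MS} completed the proof. That proof has three stages. Graphs are handled by a cell decomposition of their finite subset spaces \cite{T1}. A Mayer--Vietoris induction then leads from bouquets of circles to bouquets of spheres \cite{MS}, and another one leads from these to all complexes \cite{T2}. The fundamental group is treated separately, so that the Hurewicz theorem can be applied.

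We replace the three stages by a single induction. As in \cite{T2, MS}, we cover a finite subset space by the sets of configurations that miss a given point. The new step is to apply this cover to the \emph{pair} $(\exp_N X,\exp_k X)$ and to allow $X$ to be disconnected. The induction then runs down to dimension zero, where there is nothing to prove. Graphs and bouquets need no special treatment, and neither homology nor a cell structure on $\exp_k X$ is used. We pass from the pair to the space $\exp_k X$ by an argument of Handel \cite{H}, reproduced below, as Tuffley did for graphs and $2$-complexes \cite{T1, T3}.

\section{The proof}

Cell complexes are CW complexes. A pair $(Y,B)$ is \emph{$n$-connected} if every map $(D^j,\partial D^j)\to (Y,B)$ with $0\leq j\leq n$ can be deformed into $B$ relative to $\partial D^j$. For $n<0$ this condition is empty.

If $V\subset X$ is open or closed, then $V^k$ is a saturated open or closed subset of $X^k$, so $\exp_k V$ is an open or closed subspace of $\exp_k X$. If $X$ is a finite complex, then by compactness the topology of $\exp_k X$ is that of the Hausdorff metric. In that case $\exp_k X$ is a subspace of $\exp_N X$ for $N\geq k$, and taking unions is continuous.

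We need one standard fact about covers, a relative of the nerve theorem (compare \cite{Bj} and \cite[Section~6.7]{tD}). Its proof is the usual carrier argument.

\begin{lemma}\label{cover}
Let $U_0,\ldots,U_N$ be an open cover of a space $Y$, and let $B\subset Y$. Suppose that $(U,U\cap B)$ is $(n-q)$-connected whenever $U$ is an intersection of $q+1$ of the $U_i$, with $q\geq 0$. Then $(Y,B)$ is $n$-connected.
\end{lemma}

\begin{proof}
Let $f\colon (D^j,\partial D^j)\to (Y,B)$ with $j\leq n$. Triangulate $D^j$ so finely that $f$ sends the closed star of each vertex $v$ into some member $U(v)$ of the cover. An $r$-simplex $\tau$ of the barycentric subdivision is given by a chain of simplices $\sigma_0\subsetneq\cdots\subsetneq\sigma_r$. Let $U_\tau$ be the intersection of the sets $U(v)$ over the vertices $v$ of $\sigma_0$. Then $f(\tau)\subset U_\tau$, and $U_{\tau'}\subset U_\tau$ for every face $\tau'$ of $\tau$. Since $\dim\sigma_0\leq n-r$, the pair $(U_\tau,U_\tau\cap B)$ is $r$-connected.

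Now deform $f$ into $B$ one simplex at a time, in order of increasing dimension, keeping $\partial D^j$ fixed and each $\tau$ inside $U_\tau$. When we reach an $r$-simplex $\tau\not\subset\partial D^j$, the homotopy is already given on $\tau\times\{0\}\cup\partial\tau\times I$. This $r$-disc is mapped to $U_\tau$, with its boundary in $B$. Deforming it into $U_\tau\cap B$ relative to the boundary gives the required extension to $\tau\times I$.
\end{proof}

\begin{proposition}\label{pair}
Let $m\geq 0$ and $1\leq c\leq k\leq N$. If a finite complex $X$ has at most $c$ vertices and no cells of dimensions $1,\ldots,m$, then the pair $(\exp_N X,\exp_k X)$ is $(k+m-c)$-connected.
\end{proposition}

\begin{proof}
We use induction on $d=\dim X$ and, for fixed $d$, on the number of $d$-cells, treating all $m$ and $c$ at once. If $d=0$, then $X$ has at most $k$ points and $\exp_N X=\exp_k X$.

Otherwise $d>m$. Choose an open $d$-cell $e$, identify it with the interior of a cube by a characteristic map, and pick points $p_0,\ldots,p_N\in e$ with distinct first coordinates. A set of at most $N$ points misses one of them, so the open sets
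\[
U_i=\exp_N(X-\{p_i\})
\]
cover $\exp_N X$. An intersection of $q+1$ of these is $\exp_N(X-P)$, where $P\subset e$ has $q+1$ points, and it meets $\exp_k X$ in $\exp_k(X-P)$.

Cut the cube by $q$ parallel walls into chambers, each with one point of $P$ in its interior. Radial projection in the chambers deformation retracts $X-P$ onto the union of $X-e$ and the walls. Making the attaching maps of the walls cellular, we see that $X-P$ is homotopy equivalent to a complex $X_q$ obtained from $X-e$ by adding $q$ cells of dimension $d-1$. By Lemma~\ref{cover}, it suffices to show that $(\exp_N X_q,\exp_k X_q)$ is $(k+m-c-q)$-connected. As $X_q$ has fewer $d$-cells than $X$, this follows from the induction hypothesis:
\begin{itemize}
\item If $q=0$, apply it with the same $m$ and $c$.
\item If $q>0$ and $m>0$, the new cells have dimension at least $m$, so apply it with $m-1$ and $c$.
\item If $q>0$ and $m=0$, there are at most $c+q$ vertices. Apply it with $0$ and $c+q$ when $c+q\leq k$. When $c+q>k$, the required connectivity is negative and the claim is empty.\qedhere
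\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Up to homotopy equivalence, $X$ has a single vertex $*$ and no cells of dimensions $1,\ldots,m$ \cite[Section~4.1]{Ha}. The space $\exp_k X$ is path-connected, being an image of $X^k$. Let $f\colon S^n\to\exp_k X$ be a map based at $\{*\}$, with $1\leq n\leq k+m-2$. We must show that $[f]$ is trivial.

As in \cite{T2}, we may take $X$ to be finite, because $K=\bigcup_t f(t)\subset X$ is compact and so lies in a finite subcomplex. Indeed, given a cover of $K$ by open subsets of $X$, let $V$ run over the finite unions of its members. The open sets $\exp_k V$ form a directed cover of $f(S^n)$, so one of them contains $f(S^n)$, and then $K\subset V$.

By Proposition~\ref{pair} with $c=1$, the pair $(\exp_{2k+1}X,\exp_k X)$ is $(n+1)$-connected. Hence $\pi_n(\exp_k X)$ injects into $\pi_n(\exp_{2k+1}X)$, and it is enough to show that $[f]$ is trivial in the latter group. This is Handel's argument. Put $g(t)=f(t)\cup\{*\}$. In $\pi_n(\exp_k X\times\exp_k X)$ we have
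\[
[(f,f)]=[(f,\{*\})]\cdot[(\{*\},f)].
\]
Applying the maps $(A,A')\mapsto A\cup A'$ and $(A,A')\mapsto A\cup A'\cup\{*\}$ to this identity gives
\[
[f]=[g]^2\qquad\text{and}\qquad [g]=[g]^2
\]
in $\pi_n(\exp_{2k+1}X)$. Thus $[g]$ is trivial, and so is $[f]$.
\end{proof}

\section{Two remarks}

The inductions in \cite{T2, MS} stop at graphs for a reason: removing several points from an edge disconnects $X$, and with it $\exp_k X$. The pair behaves better. Removing $q+1$ points from an edge creates $q$ new vertices, each of which costs one degree of connectivity in Proposition~\ref{pair}, and a loss of $q$ is exactly what Lemma~\ref{cover} permits.

\medskip

The bound in Proposition~\ref{pair} is the one suggested by cell decompositions. Tuffley \cite{T2} conjectured that, for a finite complex with $c$ components and one vertex in each, $\exp_{k+1}X$ is built from $\exp_k X$ using cells of dimension at least $k+1-c$. He constructed such decompositions for connected $2$-complexes \cite{T3}, and pointed out that extending them to higher-dimensional spheres would give Theorem~\ref{main}. The case $m=0$ of the proposition yields the connectivity predicted by his conjecture without constructing any cells. For connected $X$, a related estimate for the one-point compactifications of unordered configuration spaces comes from a homology computation of Nakaoka; see \cite[Section~3]{K}.

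\end{document}
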